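\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{definition} \newtheorem{definition}{Definition}[section]
\theoremstyle{plain} \newtheorem{theorem}[definition]{Theorem}
\theoremstyle{plain} \newtheorem{lemma}[definition]{Lemma}

\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\jsv}{\mathfrak{X}_{\mathrm{JSV}}}
\newcommand{\Tmix}{T_{\mathrm{mix}}}

\newcommand{\gadgetpicture}{%
  \draw (0,-.45)--(0,.45)--(1,0)--cycle;
  \draw (9,-.45)--(9,.45)--(8,0)--cycle;
  \draw (1,0)--(8,0);
  \draw (0,-.45)--(4.5,-2)--(9,-.45);
  \foreach \x in {2,4,6} {\draw (\x,0)--(\x,1)--(\x+1,1)--(\x+1,0);}
  \foreach \x in {1,...,8} {\fill (\x,0) circle (3.5pt);}
  \foreach \x in {2,...,7} {\fill (\x,1) circle (3.5pt);}
  \foreach \x in {0,9} {\fill (\x,.45) circle (3.5pt);
                        \fill (\x,-.45) circle (3.5pt);}
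  \fill (4.5,-2) circle (3.5pt);
  \node[below=2pt] at (0,-.45) {$v_1$};
  \node[above=2pt] at (0,.45) {$v_2$};
  \node[above=2pt] at (1.1,0) {$v_3$};
  \node[above=2pt] at (9,.45) {$v_{m-1}$};
  \node[below=2pt] at (9,-.45) {$v_m$};
  \node[below=2pt] at (4.5,-2) {$r$};}

\title{On Torpid Mixing of the Jerrum--Sinclair--Vigoda Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Markov chain of Jerrum, Sinclair, and Vigoda (2004) samples perfect
matchings of a bipartite graph by walking through near-perfect matchings, which
it weights according to their unmatched vertices. \v{S}tefankovi\v{c}, Vigoda,
and Wilmes (2018) found non-bipartite graphs on which every such weighting
fails: either the perfect matchings have exponentially small stationary
probability, or the mixing time is exponential. We give a short proof of their
theorem, in the stronger form that the mixing time is exponential for every
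weighting. The idea is to trap the two unmatched vertices in two pendant
gadgets. Our graph has two disjoint traps of this kind, so one of them has
stationary probability at most one half, whatever the weights are.
\end{abstract}

\section{Introduction}\label{sec:intro}

How hard is it to count, or to sample from, the set $\mcP$ of perfect matchings
of an $n$-vertex graph? One member of $\mcP$ can be found in polynomial time by
the algorithm of Edmonds~\cite{Edmonds}, but Valiant~\cite{Valiant} showed that
computing $|\mcP|$ is \#P-complete even for bipartite graphs.

Broder~\cite{Broder} proposed to sample from $\mcP$ with a Markov chain that
also visits \emph{near-perfect} matchings, those with exactly two unmatched
vertices, or \emph{holes}. Jerrum and Sinclair~\cite{JS} proved that this works
when the near-perfect matchings outnumber the perfect ones by at most a
polynomial factor. Jerrum, Sinclair, and Vigoda~\cite{JSV} then weighted each
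matching according to its holes, and obtained a fully polynomial randomized
approximation scheme (FPRAS) for $|\mcP|$ in all bipartite graphs.

Can hole weights also handle non-bipartite graphs? \v{S}tefankovi\v{c}, Vigoda,
and Wilmes~\cite[Theorem~2.2]{SVW} showed that they cannot. On their graphs,
every choice of weights gives either stationary probability $\exp(-\Omega(n))$
to $\mcP$, or \emph{torpid mixing}, meaning mixing time $\exp(\Omega(n))$. The
recent FPRAS for general graphs, due to OpenAI~\cite{OpenAI} and simplified by
Liu and Meng~\cite{LM}, uses different moves, which exchange entire alternating
cycles between matchings.

The only proof of the negative result that we know of is the original one. It
builds a gadget from a $12$-cycle, a chord, and four ``chains of boxes,'' and
arranges four such gadgets in a ring. It classifies the perfect matchings of
the gadget and of the ring, and examines the transitions across a cut that
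splits $\mcP$ in half. The stationary probability of $\mcP$ enters as a lower
bound on the mass of one side of this cut.

In Section~\ref{sec:JSV} we give a simpler proof, which shows that the mixing
time is exponential for \emph{all} weights (Theorem~\ref{thm:main}). We keep
from~\cite{SVW} the use of conductance and of the standard chain of boxes. We
also keep its basic mechanism: one move of a hole can lead from a unique
matching of a gadget into an exponentially large class of matchings. That such
a class can have small conductance is remarked in~\cite{SVW} for the particular
weights of~\cite{JSV}. Our contribution is to confine each hole to its own
pendant gadget. The holes then cannot meet, the bottleneck is defined by their
positions alone, and the perfect matchings of the graph play no part in the
estimate.

Section~\ref{sec:ring} is not needed for the main theorem. It shows that our
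gadget also yields a bottleneck that splits $\mcP$ in half, as the cut
of~\cite{SVW} does.

\subsection{Markov Chains}

Let $P$ be the transition matrix of an ergodic chain on a finite set $\Omega$,
with stationary distribution $\pi$. The \textbf{mixing time} $\Tmix$ is the
least $t$ such that $P^t(x,\cdot)$ is within total variation distance $1/4$ of
$\pi$ for every $x\in\Omega$. For nonempty $S\subseteq\Omega$, let $\partial S$
consist of the states of $S$ from which the chain can leave $S$ in one step.
The \textbf{conductance} of $S$ is
\[
  \Phi(S)=\frac{1}{\pi(S)}\sum_{x\in S,\;y\notin S}\pi(x)P(x,y)
  \;\le\;\pi(\partial S\mid S).
\]
The only outside result we use is the standard bound~\cite[Theorem~7.4]{LP}
\begin{equation}\label{eq:conductance}
  \Tmix\ge\frac{1}{4\Phi(S)}\qquad\text{whenever } 0<\pi(S)\le\tfrac12 .
\end{equation}

\section{The Jerrum--Sinclair--Vigoda Chain}\label{sec:JSV}

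Let $G$ be an $n$-vertex graph with a perfect matching, and let $\Omega$ be the
set of its perfect and near-perfect matchings. Broder's chain has three kinds
of move from $M\in\Omega$.
\begin{enumerate}
  \item \emph{Deletion.} If $M$ is perfect, remove one of its edges.
  \item \emph{Insertion.} If $M$ has two adjacent holes, add the edge between
    them.
  \item \emph{Slide.} If $u$ is a hole, $x$ is a neighbor of $u$, and
    $xy\in M$, replace $xy$ by $ux$. The hole moves from $u$ to $y$.
\end{enumerate}
Each available deletion or insertion has probability $2/n$, and each available
slide has probability $1/(2n)$. With the remaining probability the chain stays
at $M$.

\begin{definition}\label{def:jsv}
Let $w\colon\Omega\to(0,\infty)$ be such that $w(M)$ depends only on the set of
holes of $M$. The corresponding chain \textbf{of $\jsv$ type} proposes a move
$M\to M'$ of Broder's chain and accepts it with probability
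$\min\{1,w(M')/w(M)\}$.
\end{definition}

The proposals are symmetric, so $\pi\propto w$ is stationary.\footnote{The
chain is ergodic on both graphs in this paper. Fix a perfect matching $M^*$.
From a near-perfect matching, adding the edge of $M^*$ at a hole is an
insertion or a slide, and it increases the overlap with $M^*$. From a perfect
matching other than $M^*$, we can delete an edge outside $M^*$. So every state
reaches $M^*$, and all moves can be reversed. Any state with non-adjacent holes
has a self-loop.} In particular, \emph{matchings with the same holes are
equally likely under $\pi$}. We use nothing else about the weights.

\begin{theorem}\label{thm:main}
For every $k\ge1$ there is a connected graph $G_k$ on $n=16k+28$ vertices, with
a perfect matching, on which every chain of $\jsv$ type has
\[
  \Tmix\ge 2^{k-3}=\exp(\Omega(n)).
\]
\end{theorem}

This implies~\cite[Theorem~2.2]{SVW}, since the second of its two alternatives
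always holds. We build $G_k$ from the following gadget.

\begin{definition}\label{def:gadget}
Let $m=4k+6$. The \textbf{trap gadget} $H$ is the odd cycle
$r,v_1,v_2,\ldots,v_m$ together with the chords $v_1v_3$, $v_{m-2}v_m$, and
$v_{4j}v_{4j+3}$ for $1\le j\le k$. Its \textbf{root} is $r$ and its
\textbf{interior} is $D=H-r$. For a vertex $u$ of $H$, let $\mcM(u)$ be the set
of perfect matchings of $H-u$.
\end{definition}

Thus $D$ consists of a triangle, $k$ squares, and another triangle, joined in a
row by bridges; see Figure~\ref{fig:gadget}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.66,every node/.style={font=\small}]
  \begin{scope}
    \gadgetpicture
    \draw[line width=2.4pt] (0,-.45)--(0,.45) (9,-.45)--(9,.45);
    \foreach \x in {1,3,5,7} {\draw[line width=2.4pt] (\x,0)--(\x+1,0);}
    \foreach \x in {2,4,6} {\draw[line width=2.4pt] (\x,1)--(\x+1,1);}
    \draw[fill=white] (4.5,-2) circle (5pt);
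  \end{scope}
  \begin{scope}[xshift=11.5cm]
    \gadgetpicture
    \draw[line width=2.4pt] (0,-.45)--(1,0) (8,0)--(9,.45) (4.5,-2)--(9,-.45);
    \foreach \x in {2,...,7} {\draw[line width=2.4pt] (\x,0)--(\x,1);}
    \draw[fill=white] (0,.45) circle (5pt);
  \end{scope}
\end{tikzpicture}
\caption{The trap gadget for $k=3$. Left: the only matching $F$ in $\mcM(r)$.
Right: a matching in $\mcM(v_2)$, in which each square can be flipped
independently.}
\label{fig:gadget}
\end{figure}

\begin{lemma}\label{lem:gadget}
The only member of $\mcM(r)$ is $F=\{v_1v_2,v_3v_4,\ldots,v_{m-1}v_m\}$. Each
of $\mcM(v_2)$ and $\mcM(v_{m-1})$ has at least $2^k$ members.
\end{lemma}

\begin{proof}
Each bridge $v_{4j+3}v_{4j+4}$ of $D$, where $0\le j\le k$, has an odd number
of vertices on either side, so it belongs to every perfect matching of $D$. The
remaining vertices induce disjoint edges, and this forces $F$. To match
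$H-v_2$, take $v_1v_3$, $v_{m-2}v_{m-1}$, $v_mr$, and either perfect matching
of each of the $k$ squares. The case of $v_{m-1}$ is the mirror image.
\end{proof}

\begin{definition}\label{def:graph}
The \textbf{counterexample graph} $G_k$ consists of disjoint copies
$H_1,\ldots,H_4$ of $H$, with roots $r_i$ and interiors $D_i$, together with
the path $r_1r_2r_3r_4$.
\end{definition}

This graph has $4(4k+7)=16k+28$ vertices. The edges $r_1r_2$ and $r_3r_4$ and
the four copies of $F$ form a perfect matching.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S\subseteq\Omega$ be the set of matchings with one hole in $D_1$ and one
in $D_2$. Define $S'$ in the same way from $D_3$ and $D_4$. Both sets are
nonempty by Lemma~\ref{lem:gadget}. They are disjoint, so after reversing the
numbering of the gadgets if necessary, we have $\pi(S)\le1/2$.

We first find the ways to leave $S$. Let $M\in S$ and $i\in\{1,2\}$. The
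interior $D_i$ has an even number of vertices, exactly one of them is a hole,
and its only outside neighbor is $r_i$. Hence $r_i$ is matched into $D_i$, and
the restriction $M_i$ of $M$ to $H_i$ belongs to $\mcM(u_i)$, where $u_i$ is
the hole in $D_i$. The two holes are not adjacent, so every move from $M$ is a
slide. All neighbors of $u_i$, and their partners, lie in $H_i$. A slide of
$u_i$ can therefore leave $S$ only by moving this hole to the root.

By Lemma~\ref{lem:gadget}, such a slide turns $M_i$ into $F$. It removes $rv_1$
or $rv_m$, and adds the edge of $F$ at $v_1$ or $v_m$, respectively. So $M_i$
must be one of the two \emph{exit matchings}
\begin{equation}\label{eq:exits}
  F-v_1v_2+rv_1\in\mcM(v_2),\qquad
  F-v_{m-1}v_m+rv_m\in\mcM(v_{m-1}).
\end{equation}

Now draw $M$ from $\pi(\cdot\mid S)$, and condition further on the two holes
and on the edges of $M$ outside $H_i$. Every member of $\mcM(u_i)$ completes
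these edges to a state of $S$ with the same holes. Hence $M_i$ is uniformly
distributed on $\mcM(u_i)$. By~\eqref{eq:exits} and Lemma~\ref{lem:gadget},
this set either contains no exit matching, or contains exactly one among at
least $2^k$ members. So $M_i$ is an exit matching with probability at most
$2^{-k}$. Summing over $i\in\{1,2\}$ gives
\[
  \Phi(S)\le\pi(\partial S\mid S)\le 2^{1-k},
\]
and~\eqref{eq:conductance} yields $\Tmix\ge2^{k-3}$.
\end{proof}

The proof uses neither reversibility nor the values of the transition
probabilities. It applies to every ergodic chain on $\Omega$ that moves by
deletions, insertions, and slides, and whose stationary probabilities depend
only on the holes.

\section{A Bottleneck Between Perfect Matchings}\label{sec:ring}

The traps $S$ and $S'$ contain no perfect matchings. The cut in~\cite{SVW} has
the additional feature, not part of the statement of their theorem, that it
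separates perfect matchings from one another. We recover this feature by
placing our gadget in a ring modeled on theirs.

\begin{definition}\label{def:ring}
The \textbf{ring graph} $R_k$ consists of four copies $D_1,\ldots,D_4$ of $D$
and four \textbf{hubs} $t_1,\ldots,t_4$, with indices taken modulo $4$. The
vertices $v_1$ and $v_m$ of $D_i$ are joined to both $t_i$ and $t_{i+1}$. We
call $D_i$ \textbf{open} in a matching $M$ if $M$ does not contain the copy of
$F$ in $D_i$.
\end{definition}

Each $D_i$ forms a copy of $H$ with either of its hubs. The graph $R_k$ has a
Hamilton cycle of even length $16k+28$, and hence a perfect matching.

\begin{theorem}\label{thm:ring}
On $R_k$, let $T$ be the set of states in which $D_1$ and $D_3$ are open, and
$T'$ the set in which $D_2$ and $D_4$ are open. These sets are disjoint, and
each contains half of the perfect matchings. Each has conductance at most
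$2^{1-k}$ in every chain of $\jsv$ type.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:gadget} and parity, an open $D_i$ has at least two vertices
that are holes or are matched to hubs. There are at most six such vertices in
all, so $T\cap T'=\emptyset$. In a perfect matching, each $D_i$ is matched to
both of its hubs or to neither. Hence $\mcP\subseteq T\cup T'$, and rotating
the ring exchanges $\mcP\cap T$ with $\mcP\cap T'$.

Suppose that $D_1$ ceases to be open after one move from $M\in T$. The move
adds an edge $ux$ of $F$ at a hole $u\in D_1$, and $M$ already contains the
rest of $F$. If $x$ were the other hole, then $t_1$ and $t_2$ would be matched
into $D_4$ and $D_2$, giving $M\in T\cap T'$. So $x$ is matched to a hub $t$,
and on the gadget $D_1+t$ the matching $M$ is one of the exit
matchings~\eqref{eq:exits}.

Partition $T$ into classes according to the holes and the edges disjoint from
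$D_1$, so that $\pi$ is constant on each class. The class of the state $M$
above is in bijection with $\mcM(u)$, which has at least $2^k$ members and only
one exit matching. Such states therefore have total probability at most
$2^{-k}\pi(T)$. The same holds for $D_3$, so $\Phi(T)\le2^{1-k}$. The argument
for $T'$ is identical.
\end{proof}

\end{document}
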